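# Continuum Glauber dynamics beyond the spectral threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that continuum Glauber dynamics has spectral gap at least $1-e^{-cd}$ for every radially nonincreasing repulsive pair potential on $\mathbb R^d$, when $\lambda C_\phi\le(3/2-\varepsilon)^{d/2}$ and $d$ is large. The bound is uniform over domains and boundary conditions, and the constant $3/2$ is optimal for this statement. For hard spheres it extends the best known range, $\lambda C_\phi<(e/2+o(1))^{d/2}$, by an exponential factor. We also show that, in every dimension, the gap persists strictly beyond the Kondratiev–Kuna–Ohlerich threshold for every translation-invariant repulsive potential for which that threshold is finite.

## 1. Setting and results

Let $\phi:\mathbb R^d\to[0,\infty]$ be even and measurable. Put $g=1-e^{-\phi}$ and $g_{xy}=g(x-y)$, and assume $0<C_\phi:=\int g<\infty$. Let $G$ be convolution with $g$. Inner products and unmarked norms are those of $L^2(dx)$.

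Given an integrable activity function $\boldsymbol\lambda:\mathbb R^d\to[0,\lambda]$, the Gibbs measure $\mu$ has density proportional to $\prod_{\{x,y\}\subset\eta}(1-g_{xy})$ with respect to the Poisson process of intensity $\boldsymbol\lambda$. Domains and boundary conditions are encoded in $\boldsymbol\lambda$.

In continuum Glauber dynamics each particle dies at rate $1$, and particles are born at $x$ at rate
$$b_x(\eta)=\boldsymbol\lambda(x)\prod_{y\in\eta}(1-g_{xy}).$$
With $D_xF(\eta)=F(\eta+x)-F(\eta)$, the generator and Dirichlet form are
$$LF=\int b_xD_xF\,dx-\sum_{x\in\eta}D_xF(\eta-x),\qquad \mathcal E(F)=\mathbb E\int b_x(D_xF)^2\,dx .$$
Let $\operatorname{gap}_\phi(\lambda)$ be the largest $\delta$ such that $\mathcal E(F)\ge\delta\operatorname{Var}_\mu F$ for all bounded $F$ and **all** integrable $\boldsymbol\lambda\le\lambda$. The ideal gas has gap $1$.

### Previous results

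The uniform gap was known to be positive in the following ranges.

* For $\lambda<1/C_\phi$, by Kondratiev and Lytvynov [KL].
* For $\lambda<e/\Delta_\phi$, where $\Delta_\phi\le C_\phi$ is the Michelen–Perkins connective constant. This is the main theorem of Kuchukova, Vempala and Zhang [KVZ].
* For $\lambda<\lambda_{\rm spec}:=1/\sup_\xi(-\hat g(\xi))$. This criterion is due to Kondratiev, Kuna and Ohlerich [KKO]. Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller [GJM+] developed it and deduced uniqueness, analyticity and spatial mixing.

For hard spheres, [GJM+] shows that the last bound improves the earlier ones in every dimension $d\ge2$, and that
$$\lambda_{\rm spec}C_\phi=(e/2+o(1))^{d/2}.$$
To our knowledge this is the best previous result.

### New results

**Theorem 1.**

(a) *For every $1<a<3/2$ there are $c>0$ and $d_0$ such that, for all $d\ge d_0$ and every radial nonincreasing $\phi$ on $\mathbb R^d$,*
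$$\operatorname{gap}_\phi\big(a^{d/2}/C_\phi\big)\ge1-e^{-cd}.$$

(b) *The constant $3/2$ is optimal. For hard spheres, every $a>3/2$ and every $c>0$, this inequality fails for all large $d$.*

Part (a) assumes no finite range or decay rate beyond $C_\phi<\infty$. For spheres of unit volume $C_\phi=2^d$, so the range of $\lambda$ grows from $(e/8+o(1))^{d/2}$ to $(3/8-o(1))^{d/2}$.

**Theorem 2.** *For every $d\ge1$ and every $\phi$ with $\lambda_{\rm spec}<\infty$, not necessarily radial, there is $\varepsilon>0$ such that $\operatorname{gap}_\phi((1+\varepsilon)\lambda_{\rm spec})\ge\varepsilon$.*

In particular, the hard-sphere range is strictly extended in every dimension $d\ge2$.

**Corollary 3.** *Fix $\kappa<\frac12\log\frac32=0.2027\ldots$ and let $d$ be large. Let $\Lambda\subset\mathbb R^d$ be bounded and measurable, and let $k\le\kappa d2^{-d}|\Lambda|$. A uniform packing of $k$ unit-volume spheres with centres in $\Lambda$ can be sampled within total variation distance $\delta$ in expected time polynomial in $|\Lambda|$ and $\log(1/\delta)$.*

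As in [KVZ], $\Lambda$ is given by its volume and a uniform sampling oracle. The density reached in [KVZ] is $(1-o(1))2^{-d}$. The density obtained in [GJM+] is $(\log(2/\sqrt3)-o(1))d2^{-d}$, where $\log(2/\sqrt3)=0.1438\ldots$.

**Scope.** Theorem 1(b) does not say that the gap vanishes above $3/2$. The $\varepsilon$ in Theorem 2 is not explicit. We treat translation-invariant potentials on $\mathbb R^d$, whereas [KVZ] allows more general spaces, and for some potentials $e/\Delta_\phi$ may remain the best bound.

**Method.** The bound $\lambda_{\rm spec}$ comes from dropping a nonnegative second-order term in a Bochner identity and bounding a quadratic form $\langle f,Gf\rangle$ from below. We show that the dropped term controls $\langle|f|,G|f|\rangle$ with only a logarithmic loss (Section 3). It then suffices to bound $\langle f,Gf\rangle+e^{-cd}\langle|f|,G|f|\rangle$ from below. Positivity of $|f|$ gives an exponentially better bound for this sum (Section 4).

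## 2. The Bochner identity and a Hardy inequality

We use the Georgii–Nguyen–Zessin (GNZ) equation
$$\mathbb E\sum_{x\in\eta}H(\eta-x,x)=\mathbb E\int b_xH(\eta,x)\,dx .$$
A superscript $x$ marks objects defined by the activity $y\mapsto\boldsymbol\lambda(y)(1-g_{xy})$. Thus $b^x_y=b_y(1-g_{xy})$, and
$$b_x\,d\mu=\rho_x\,d\mu^x,\qquad\text{where }\rho_x=\mathbb Eb_x .$$
For bounded $F$, put
$$v_x=D_xF,\qquad f(x)=b_xv_x,\qquad \mathcal H=\int\rho_x\,\mathcal E^x(v_x)\,dx\ge0 .$$
The random function $f$ satisfies $\mathbb E\|f\|^2\le\lambda\mathcal E(F)$.

The next lemma is known [KL, BCDP, KKO].

**Lemma 4.** *For bounded $F$,*
$$\mathbb E(LF)^2=\mathcal E(F)+\mathbb E\langle f,Gf\rangle+\mathcal H.\tag{1}$$
*The gap of $\mu$ is at least $\delta>0$ if and only if $\mathbb E(LF)^2\ge\delta\mathcal E(F)$ for all bounded $F$.*

*Proof.* Since $D_xv_y=D_yv_x$, direct calculation gives
$$D_xLF=L^xv_x-v_x-\int g_{xy}b_yv_y\,dy .$$
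By GNZ, $\mathbb E(LF)^2=-\mathbb E\int b_xv_xD_xLF\,dx$. Substitution gives (1). All terms are integrable because $|\eta|$ has all moments.

The reversible semigroup $T_t$ preserves bounded functions, and these lie in the domain of $L$ [KVZ, §6]. If $\mathbb E(LF)^2\ge\delta\mathcal E(F)$ for all bounded $F$, then $\mathcal E(T_tF)\le e^{-2\delta t}\mathcal E(F)$. A function of zero energy equals its value at $\emptyset$ almost surely. Hence
$$\operatorname{Var}F=2\int_0^\infty\mathcal E(T_tF)\,dt\le\mathcal E(F)/\delta .$$
The converse follows from $\mathcal E(F)^2\le\operatorname{Var}F\cdot\mathbb E(LF)^2$. ∎

**Lemma 5.** *For bounded $u$ and measurable $s(\eta,z)\in[0,1]$,*
$$\mathbb E^x\Big[u^2\int b^x_zs(\eta,z)\,dz\Big]\le2\mathcal E^x(u)+2\,\mathbb E^x\Big[u^2\sum_{z\in\eta}s(\eta-z,z)\Big].$$

*Proof.* Multiply $u(\eta)^2\le2(D_zu)^2+2u(\eta+z)^2$ by $b^x_zs(\eta,z)$ and integrate. Apply GNZ to the last term. ∎

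## 3. What the second-order term controls

Put
$$A=\lambda C_\phi,\qquad p=\log(1+A),\qquad \sigma=A^{1/2}(16/27)^{d/4}.$$

Beckner's sharp Hausdorff–Young inequality [Be] gives $\|\hat h\|_4\le(16/27)^{d/8}\|h\|_{4/3}$ for the transform with kernel $e^{-2\pi ix\cdot\xi}$. Also $\|g\|_2^2\le C_\phi$, and $\|h\|_{4/3}\le\lambda^{1/4}\|h\|_1^{3/4}$ if $0\le h\le\lambda$. By Plancherel and Hölder,
$$\langle h_1,Gh_2\rangle\le\sigma\big(\|h_1\|_1\|h_2\|_1\big)^{3/4}\qquad(0\le h_1,h_2\le\lambda).\tag{2}$$

**Proposition 6.** *If $p\ge1$ and $p\sigma\le1/2$, then for every bounded $F$,*
$$\mathbb E\langle|f|,G|f|\rangle\le450\,\mathcal H+1815\,p^2\,\mathcal E(F).$$

*Proof.* Define the following functions of $\eta$:
$$N_y=\sum_{z\in\eta}g_{yz},\qquad k_y=\int g_{yz}b_z\,dz,\qquad c_{xy}=\int g_{xz}g_{yz}b_z\,dz .$$
Then $k_y^x=k_y-c_{xy}$, and $0\le k^x_y\le k_y\le A$. For fixed $x$ let
$$W_q=1+\int g_{xy}\boldsymbol\lambda(y)e^{-N_y}(1+k^x_y)^q\,dy,\qquad V_x=W_p^{1/p}\ge1 .$$

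**Step 1.** We show that, for bounded $u$,
$$\mathbb E^x[V_xu^2]\le30\,\mathcal E^x(u)+121p^2\,\mathbb E^xu^2.\tag{3}$$

Let $w_y$ be the integrand of $W_p$. We apply Lemma 5 with
$$s(\eta,z)=\frac{\int g_{yz}\,w_y(\eta+z)\,dy}{W_p(\eta+z)}\in[0,1].$$

First, $\sum_{z\in\eta}s(\eta-z,z)=W_p^{-1}\int N_yw_y\,dy$. Put $K=p(p+1)$. The region $N_y\le K$ contributes at most $K$. The rest contributes at most $Ke^{-K}A(1+A)^p\le K$. Hence
$$\sum_{z\in\eta}s(\eta-z,z)\le4p^2.$$

Next fix $y$, put $h(z)=g_{yz}b^x_z$, and suppose $k:=k^x_y=\|h\|_1>0$. We have $k_y^x(\eta+z)=k-Gh(z)$. By (2), the mean of $1+k^x_y(\eta+z)$ under the density $h/k$ is at least
$$1+k-\sigma\sqrt k\ge(1-\sigma)(1+k).$$
Jensen's inequality and $(1-\sigma)^p\ge1/2$ give
$$\int h(z)\big(1+k^x_y(\eta+z)\big)^p\,dz\ge\tfrac12k(1+k)^p .$$
This also holds when $k=0$. Adding a particle raises $N_y$ by at most $1$ and does not increase $W_p$. Therefore
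$$\int b^x_zs(\eta,z)\,dz\ge\frac1{2e}\Big(\frac{W_{p+1}}{W_p}-1\Big).$$

The map $q\mapsto W_q$ is log-convex and $W_0\le e^p$. So
$$W_{p+1}/W_p\ge(W_p/W_0)^{1/p}\ge V_x/e .$$
Thus $V_x\le e+2e^2\int b_z^xs\,dz$. Lemma 5 now gives (3), since $4e^2<30$ and $e+16e^2<121$.

**Step 2.** We show that, for every $\eta$ and every function $x\mapsto u_x\ge0$,
$$\iint g_{xy}b_xb_yu_xu_y\,dx\,dy\le15\,U,\qquad U:=\int b_xV_xu_x^2\,dx.\tag{4}$$

For each $x$ define
$$X_x=\{y:k_y^x>eV_x\},\qquad Y_x=\{y:c_{xy}>k_x/2\}.$$
Both sets are small:
$$\int_{X_x}g_{xy}b_y\,dy\le1/A,\qquad m_x:=\int_{Y_x}g_{xy}b_y\,dy\le1.\tag{5}$$
For the first bound, $b_y\le\boldsymbol\lambda(y)e^{-N_y}$, so Markov's inequality bounds the integral by $W_p/(eV_x)^p=e^{-p}$. For the second, (2) gives $m_xk_x/2\le\sigma(m_xk_x)^{3/4}$. Hence $m_x^2\le m_xk_x\le16\sigma^4\le1$.

Note that $k_y\le2eV_x$ whenever $y\notin X_x$ and $x\notin Y_y$. Pairs with $k_xk_y=0$ contribute nothing to (4). Split the remaining pairs into four classes.

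1. *Pairs with $y\in X_x$, and their reversals.* Use $2u_xu_y\le Au_x^2+u_y^2/A$. By (5) and $k_y\le A$, these contribute at most $2U$. They are excluded from the classes below.
2. *Pairs with $y\notin Y_x$ and $x\notin Y_y$.* Use $2u_xu_y\le u_x^2k_y/k_x+u_y^2k_x/k_y$. These contribute at most $2eU$.
3. *Pairs with $y\in Y_x$ and $x\notin Y_y$, and their reversals.* Use $2u_xu_y\le k_yu_x^2+u_y^2/k_y$. By (5), these contribute at most $(2e+1)U$.
4. *Pairs with $y\in Y_x$ and $x\in Y_y$.* Use $2u_xu_y\le u_x^2+u_y^2$. By (5), these contribute at most $U$.

The total is at most $(4e+4)U\le15U$, which proves (4).

Finally take $u_x=|v_x|$ in (4). Then $\mathbb EU=\int\rho_x\mathbb E^x[V_xv_x^2]\,dx$, and (3) completes the proof. ∎

## 4. An inequality for ball averages

Write $\nu=d/2$. Let $B_r$ be the operator that averages over balls of radius $r$.

**Proposition 7.** *For every $1<a<3/2$ there is $c>0$ such that, for all large $d$, all $r>0$ and all real $f\in L^2(\mathbb R^d)$,*
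$$\langle f,B_rf\rangle\ge-a^{-\nu}\|f\|^2-e^{-cd}\langle|f|,B_r|f|\rangle .$$

Without the last term, the threshold for $a$ would be $e/2$.

### 4.1 A Gaussian inequality for nonnegative functions

Let $\varphi_t$ be the centred Gaussian density with covariance $tI$, and put $\beta(t)=te^{1-t}$.

**Lemma 8.** *Let $0<\alpha<1$ and $\Theta=\beta(\alpha)/(2-\alpha)$. On $\mathbb R^m$ put*
$$q(x)=\varphi_1(x)\Big(1-\frac{|x|^2}{\alpha m}\Big).$$
*Then $\langle u,q*v\rangle\le\Theta^{m/2}\|u\|\|v\|$ for all nonnegative $u,v\in L^2(\mathbb R^m)$.*

The proof uses the dimensional Bochner calculation along entropic interpolations; compare [Ri, CCG].

*Proof.* By density, assume that $u,v$ are Gaussian mollifications of nonzero, nonnegative, bounded functions with compact support. Put
$$u_t=\varphi_t*u,\qquad v_t=\varphi_{1-t}*v,\qquad Z=\int u_tv_t\qquad(0\le t\le1).$$
The number $Z$ does not depend on $t$. Write $[\,\cdot\,]_t$ for expectation under the density $u_tv_t/Z$. This density has Gaussian decay, and $\log u_t$, $\log v_t$ and their derivatives grow at most polynomially. This justifies the differentiations and integrations by parts below.

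Define
$$I_u=\tfrac1m\big[|\nabla\log u_t|^2\big]_t,\qquad I_v=\tfrac1m\big[|\nabla\log v_t|^2\big]_t,\qquad E=\tfrac1m\big[\nabla\log u_t\cdot\nabla\log v_t\big]_t .$$
Then
$$E=-\frac{\langle u,(\Delta\varphi_1)*v\rangle}{mZ}=1-\frac1{mZ}\iint u(x)v(y)\varphi_1(x-y)|x-y|^2\,dx\,dy .$$
So $E<1$ is independent of $t$, and $\langle u,q*v\rangle=Z\,(1-(1-E)/\alpha)$. It therefore suffices to prove $Z\le\Theta^{m/2}\|u\|\|v\|$ when $E>1-\alpha$.

Let $\ell=\log v_t$. The heat equations give
$$\partial_t\ell=-\tfrac12(\Delta\ell+|\nabla\ell|^2),\qquad \frac d{dt}[H]_t=\big[(\partial_t+\tfrac12\Delta+\nabla\ell\cdot\nabla)H\big]_t .$$
Taking $H=\ell$ and $H=|\nabla\ell|^2$ yields
$$\frac d{dt}[\ell]_t=\frac m2I_v,\qquad I_v'=\frac1m\big[\|\nabla^2\ell\|_{\rm HS}^2\big]_t\ge\frac{[\Delta\ell]_t^2}{m^2}=(I_v+E)^2 .$$
Symmetrically, $\frac d{dt}[\log u_t]_t=-\frac m2I_u$ and $-I_u'\ge(I_u+E)^2$. By Jensen's inequality,
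$$\frac m2\int_0^1(I_u+I_v)\,dt=\Big[\log\frac u{v_0}\Big]_0+\Big[\log\frac v{u_1}\Big]_1\le2\log\frac{\|u\|\|v\|}Z.\tag{6}$$

Cauchy–Schwarz gives $I_uI_v\ge E^2$. Since $I_v$ increases, there is $t_*\in[0,1]$ such that $I_v\ge E$ for $t>t_*$ and $I_u\ge E$ for $t<t_*$.

Put $z=2E|t-t_*|$. Integrating the appropriate differential inequality from $t_*$ shows that $z<1$ and $\max(I_u,I_v)\ge E\frac{1+z}{1-z}$. The function $I\mapsto I+E^2/I$ increases for $I\ge E$, so
$$I_u+I_v\ge2E\,\frac{1+z^2}{1-z^2}.$$
The right side increases with $|t-t_*|$, so its integral is smallest when $t_*=1/2$. Hence
$$\int_0^1(I_u+I_v)\,dt\ge2\int_0^E\frac{1+z^2}{1-z^2}\,dz\ge2\int_0^{1-\alpha}\frac{1+z^2}{1-z^2}\,dz=-2\log\Theta .$$
Combining this with (6) proves the lemma. ∎

### 4.2 Fast decay forces a small autocorrelation

**Lemma 9.** *Fix $0<\gamma<1$, $c>0$ and $1<a<1+\gamma$. For all large $d$ the following holds. Let $f\ge0$, $\|f\|=1$ and $h(r)=\langle f,B_rf\rangle$. Suppose that, for some $r_0>0$,*
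$$h(r)\le h(r_0)\big((r_0/r)^{2\gamma\nu}+e^{-c\nu}\big)\qquad\text{for all }r\ge r_0.\tag{7}$$
*Then $h(r_0)\le a^{-\nu}$.*

Lemma 8 with $m=d$ is not enough here. The negative part of $q$ has too much mass for the term $e^{-c\nu}$ to be negligible. We reduce this mass by applying the lemma to one block of coordinates at a time.

*Proof.* Choose $\alpha\in(1-\gamma,1)$ with $2-\alpha>a$. Then choose an integer $n$ and numbers $1-\gamma<t_0<t_1<\alpha$ such that
$$e^{-c}\beta(\alpha)^{1-1/n}<\beta(t_0),\qquad \Theta/\beta(t_0)<1/a.\tag{8}$$
This is possible with $n$ large and $t_0$ close to $\alpha$. These choices do not depend on $d$ or $f$. Rescale so that $r_0^2=t_0d$, and put $h_0=h(r_0)$.

**Step 1: tensorization.** Split the coordinates into $n$ blocks of sizes $m_j\in\{\lfloor d/n\rfloor,\lceil d/n\rceil\}$. Let $Q_j^\pm$ be convolution in block $j$ with the positive and negative parts of $q$. Define
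$$f_0=f,\qquad f_j=(Q_j^+f_{j-1}-Q_j^-f_{j-1})_+ .$$
Apply Lemma 8 on each slice with $u=f_j$ and $v=f_{j-1}$. This gives $\|f_j\|\le\Theta^{m_j/2}\|f_{j-1}\|$, and so $\|f_n\|\le\Theta^\nu$.

Pointwise, $f_j\le Q_j^+\cdots Q_1^+f$ and $Q_j^+f_{j-1}\le f_j+Q_j^-f_{j-1}$. Telescoping gives
$$\prod_jQ_j^+f\le f_n+\sum_jQ_j^-\prod_{i\ne j}Q_i^+f .$$
Write $x=(x_1,\dots,x_n)$ in blocks and put $s_j=|x_j|^2/(\alpha m_j)$. Taking the inner product with $f$ yields
$$\langle f,K*f\rangle\le\Theta^\nu,\qquad K(x)=\varphi_1(x)\Big(\prod_j(1-s_j)_+-\sum_j(s_j-1)_+\prod_{i\ne j}(1-s_i)_+\Big).\tag{9}$$
This holds in any orthonormal coordinates. So it also holds for the rotational average $\bar K$, which we regard as a function of $t=|x|^2/d$.

**Step 2: bounds on $\bar K$.** Put $\Phi(t)=(2\pi)^{-\nu}e^{-\nu t}$, the value of $\varphi_1$ at $|x|^2=td$.

Let $t\le t_1$ and choose the direction of $x$ uniformly. As $d\to\infty$, each $s_j$ concentrates at $t/\alpha\le t_1/\alpha<1$, uniformly in $t$. Also $s_j\le2n$ always. Hence there is a constant $c_0>0$ such that, for large $d$,
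$$\bar K(t)\ge c_0\Phi(t)\qquad(t\le t_1).$$

Everywhere, $K\ge-M$, where
$$M(x)=\varphi_1(x)\sum_je^{s_j}\prod_{i\ne j}\mathbf 1\{s_i\le1\}.$$
For large $d$, $M$ is nonincreasing along rays. Its rotational average $\bar M(t)$ is therefore nonincreasing, and $\bar M(t)\le ne^{2nt/\alpha}\Phi(t)$. The Gaussian mean of $e^{s_j}$ is $O(1)$, and Chernoff's bound gives $\mathbb P(\chi_m^2\le\alpha m)\le\beta(\alpha)^{m/2}$. Thus
$$\int M=O\big(\beta(\alpha)^{(1-1/n)\nu}\big).\tag{10}$$

**Step 3: comparison.** Let $P(t)=\iint_{|x-y|^2\le td}f(x)f(y)\,dx\,dy$, and let $\mathrm{Vol}(t)$ be the volume of the ball of radius $\sqrt{td}$. By Stirling's formula,
$$T:=\Phi(t_0)P(t_0)=h_0\,\beta(t_0)^\nu e^{o(\nu)} .$$
From (9) and Step 2,
$$c_0T\le\Theta^\nu+\int_{t_1}^\infty\bar M\,dP.\tag{11}$$

Put $\delta=1-(1-\gamma)/t_0>0$. Hypothesis (7) gives $P\le P_1+P_2$ on $[t_0,\infty)$, where
$$P_1(t)=P(t_0)e^{(1-\delta)\nu(t-t_0)},\qquad P_2(t)=e^{-c\nu}h_0\mathrm{Vol}(t).$$
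Since $\bar M$ is nonincreasing, integration by parts gives
$$\int_{t_1}^\infty\bar M\,dP\le\sum_{i=1,2}\Big(\bar M(t_1)P_i(t_1)+\int_{t_1}^\infty\bar M\,dP_i\Big).$$
The term $i=1$ is $O(Te^{-\delta\nu(t_1-t_0)})$. The term $i=2$ is at most $e^{-c\nu}h_0\int M$, which is $o(T)$ by (8) and (10).

So (11) gives $h_0\le(\Theta/\beta(t_0))^\nu e^{o(\nu)}$. By (8), this is at most $a^{-\nu}$ for large $d$. ∎

### 4.3 Proof of Proposition 7

We use the following standard facts about Bessel functions [DLMF, §§10.6, 10.14, 10.19, 10.21].

* $|J_\nu|\le1$ on $[0,\infty)$.
* On $(0,\nu]$, $J_\nu(k)$ is positive and increasing, and $k^{-\nu}J_\nu(k)$ is decreasing.
* $J_\nu(\nu)\asymp\nu^{-1/3}$.
* For fixed $s>0$, $J_\nu(\nu/\cosh s)=e^{-\nu(s-\tanh s)+o(\nu)}$.

For real $u\in L^2$, let $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and
$$\omega_u(d\xi)=\Gamma(\nu+1)(2/|\xi|)^\nu\,(2\pi)^{-d}|\hat u(\xi)|^2\,d\xi .$$
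The Fourier transform of a ball gives
$$r^\nu\langle u,B_ru\rangle=\int J_\nu(r|\xi|)\,\omega_u(d\xi).\tag{12}$$
Put $\mathcal N(u)=\omega_u\{|\xi|\ge\nu\}$. For large $d$,
$$\langle u,B_1u\rangle\ge-\mathcal N(u),\qquad \langle u,B_ru\rangle\le\nu\big(\langle u,B_1u\rangle+2\mathcal N(u)\big)\quad(r\ge1).\tag{13}$$
Indeed, on $|\xi|<\nu$ the multiplier of $B_1$ is positive, and that of $B_r$ is at most $1/J_\nu(\nu)\le\nu$ times as large. The remaining frequencies contribute at most $\mathcal N(u)$ in absolute value to either form.

By scaling, it suffices to prove the proposition for $r=1$ and $\|f\|=1$. Fix $\gamma\in(a-1,1/2)$ and set
$$h(r)=\langle|f|,B_r|f|\rangle,\qquad S=\max_{0<r\le1}r^{2\gamma\nu}h(r).$$
Let the maximum be attained at $r_0$. Then $S\le h(r_0)$.

**Claim.** There is $c=c(\gamma)>0$ such that $\mathcal N(f)$ and $\mathcal N(|f|)$ are at most $e^{-4c\nu}S$ for large $d$.

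Choose $s>0$ with $s-\tanh s<(1-2\gamma)\log\cosh s$. Small $s$ works, because the left side is cubic in $s$ and the right side is quadratic. Put $\tau=1/\cosh s$ and $j=J_\nu(\tau\nu)$. Then $z:=2\tau^{(1-2\gamma)\nu}/j$ is exponentially small in $\nu$.

Let $u\in\{f,|f|\}$ and $\mathcal N_k=\omega_u\{|\xi|\ge\nu\tau^{-k}\}$. Apply (12) with $r=\tau^{k+1}$, and use $\langle u,B_ru\rangle\le h(r)$. This gives
$$j(\mathcal N_k-\mathcal N_{k+1})-\mathcal N_{k+1}\le S\tau^{(k+1)(1-2\gamma)\nu}.$$
Hence
$$\mathcal N_k\le\frac2j\big(S\tau^{(k+1)(1-2\gamma)\nu}+\mathcal N_{k+1}\big).$$
For fixed $\nu$ we have $\mathcal N_k=O(\tau^{k\nu})$, so $(2/j)^k\mathcal N_k\to0$. Iteration gives $\mathcal N_0\le S\sum_{k\ge1}z^k$, which proves the claim.

If $h(1)\ge e^{-2c\nu}S$, the claim gives $\mathcal N(f)\le e^{-cd}h(1)$.

Otherwise, (13) and the claim give, for $r\ge1$,
$$h(r)\le3\nu e^{-2c\nu}S\le e^{-c\nu}h(r_0).$$
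For $r_0\le r\le1$, the choice of $r_0$ gives $h(r)\le(r_0/r)^{2\gamma\nu}h(r_0)$. So Lemma 9 applies to $|f|$, and $\mathcal N(f)\le S\le h(r_0)\le a^{-\nu}$.

In both cases the first inequality of (13) proves the proposition. ∎

## 5. Proof of Theorem 1

### Part (a)

Let $\lambda C_\phi=a^\nu$ and fix $a'\in(a,3/2)$. Up to null sets, each set $\{g>t\}$ is a centred ball, and $\int_0^1|\{g>t\}|\,dt=C_\phi$. Integrating Proposition 7, with $a'$ in place of $a$, over these balls gives
$$\langle f,Gf\rangle\ge-C_\phi(a')^{-\nu}\|f\|^2-e^{-cd}\langle|f|,G|f|\rangle .$$

Here $p\asymp d$ and $\sigma\le(8/9)^{d/4}$, so Proposition 6 applies for large $d$. With (1) and $\mathbb E\|f\|^2\le\lambda\mathcal E(F)$, we obtain
$$\mathbb E(LF)^2\ge\big(1-(a/a')^\nu-1815p^2e^{-cd}\big)\mathcal E(F)+(1-450e^{-cd})\mathcal H .$$
The last term is nonnegative for large $d$. Lemma 4 completes the proof, after decreasing $c$. ∎

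### Part (b)

Scale the exclusion distance to $1$, so that $G=C_\phi B_1$. Choose $w\in(2,3)$ with $H:=1-1/w>1/a$. For a small fixed $t>0$, let
$$R_1=\tfrac12\sqrt w-t,\qquad R_2=\tfrac12\sqrt w+t,\qquad S_i=\{(1-1/d)R_i\le|x|\le R_i\}.$$
Define $\theta_{ij}\in(0,\pi/2)$ by $\cos\theta_{ij}=(R_i^2+R_j^2-1)/(2R_iR_j)$.

A spherical cap of fixed angle $\theta<\pi/2$ has normalized measure $(\sin\theta)^de^{o(d)}$. So, uniformly for $x\in S_i$,
$$|B(x,1)\cap S_j|=C_\phi(R_j\sin\theta_{ij})^de^{o(d)}.\tag{14}$$
Put $e_i=\mathbf 1_{S_i}/|S_i|^{1/2}$ and $m_{ij}=\langle e_i,B_1e_j\rangle$. Then $m_{ij}=H_{ij}^\nu e^{o(\nu)}$, where
$$H_{ij}=R_iR_j\sin^2\theta_{ij}=\frac{\big((R_i+R_j)^2-1\big)\big(1-(R_i-R_j)^2\big)}{4R_iR_j}=H+O(t).$$
Expanding in $t$,
$$\frac{H_{12}^2}{H_{11}H_{22}}=\frac{(w-1)^2(1-4t^2)^2}{(w-1)^2-8(w+1)t^2+16t^4}=1+\frac{8w(3-w)}{(w-1)^2}t^2+O(t^4).$$
This exceeds $1$ for small $t$. Thus $\varrho:=m_{12}/\sqrt{m_{11}m_{22}}\to\infty$ as $d\to\infty$.

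On $\Lambda=S_1\cup S_2$ take the constant activity $\lambda$ defined by
$$\lambda\sup_{x\in\Lambda}|B(x,1)\cap\Lambda|=1/10 .$$
By (14), $\lambda C_\phi=H^{-\nu}e^{O(t)\nu}$, which is at most $a^\nu$ for small $t$ and large $d$. The intensity of $\mu$ is at most $\lambda$, so a union bound gives
$$0.8\lambda^2\le\mathbb E[b_xb_y]\le\lambda^2\qquad(x,y\in\Lambda).$$

Let $\psi=e_1/\sqrt{m_{11}}-e_2/\sqrt{m_{22}}$ and $F=\sum_{x\in\eta}\psi(x)$. This $F$ is bounded on packings of $\Lambda$. We have $v_x=\psi(x)$, $\mathcal H=0$ and $0<\mathcal E(F)\le\lambda\|\psi\|^2$. For large $d$,
$$\mathbb E\langle f,Gf\rangle\le\lambda^2C_\phi(2-1.6\varrho)\le-\lambda^2C_\phi .$$
Also $\|\psi\|^2=H^{-\nu}e^{O(t)\nu}$. By Lemma 4, the gap is at most
$$1-\lambda C_\phi/\|\psi\|^2\le1-e^{-O(t)d}.$$
Taking $t$ small in terms of $c$ proves (b). ∎

## 6. Proof of Theorem 2

Let $m=1/\lambda_{\rm spec}$ and $\lambda=(1+\varepsilon)/m$. The constants chosen below do not depend on $\varepsilon$ or $\boldsymbol\lambda$. Choose $\kappa\in(0,1/2)$ and $R$ such that
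$$|\{y\in B(0,R):g(y)\ge\kappa\}|\ge\kappa,\qquad |B(0,R)|\ge4m+\kappa+C_\phi .$$
Given $\eta$, let $Y=\{y:b_y\le(1-\kappa)\lambda\}$. Let $X$ be the set of $x$ with $|Y\cap B(x,2R)|\ge\kappa$. Define
$$N=\int b_xv_x^2\,dx,\qquad N_X=\int_Xb_xv_x^2\,dx,$$
$$S_1=\int b_xv_x^2\Big(1-\frac{b_x}\lambda\Big)dx,\qquad S_2=\langle f,Gf\rangle+m\|f\|^2 .$$
All four are nonnegative. Also $\mathbb EN=\mathcal E(F)$ and $S_1=N-\|f\|^2/\lambda$. Hence
$$N+\langle f,Gf\rangle\ge S_1+S_2-\varepsilon N.\tag{15}$$

**Step 1: a gain outside $X$.** Apply Lemma 5 with
$$s(\eta,z)=\mathbf 1\{z\in B(x,R),\ \eta\cap B(x,R)=\emptyset\}.$$
A particle in $B(x,R)$ forces $x\in X$, so $\sum_{z\in\eta}s(\eta-z,z)\le\mathbf 1_X(x)$. If $x\notin X$, then
$$\int b_z^xs\,dz\ge(1-\kappa)\lambda\big(|B(0,R)|-\kappa-C_\phi\big)\ge2 .$$
Taking $u=v_x$ and integrating against $\rho_x\,dx$ gives
$$\mathcal H\ge\mathbb E[N-2N_X].\tag{16}$$

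**Step 2: an uncertainty principle of Logvinenko–Sereda type.** Choose $K$ such that $\hat g\ge-m/2$ on $|\xi|>K$. Split $f=f_1+f_2$ into frequencies at most $K$ and above $K$. Then $\|f_2\|^2\le2S_2/m$.

Let $w$ be the probability density proportional to $(1+|y|)^{-d-1}$. We claim that there is $C$ such that
$$\psi(0)^2\le\tfrac18\int\psi^2w+C\int_{Y'}\psi^2\tag{17}$$
for every real $\psi\in L^2$ with frequencies at most $K$, and every $Y'\subset B(0,2R)$ with $|Y'|\ge\kappa$.

Suppose not. Then there are $\psi_n$ and $Y_n'$ with $\psi_n(0)=1$, $\int\psi_n^2w\le8$ and $\int_{Y'_n}\psi_n^2\to0$. Write $\psi_n=\psi_n*\chi$, where $\hat\chi\in C_c^\infty$ equals $1$ on $|\xi|\le K$. By Cauchy–Schwarz, the entire extensions of the $\psi_n$ are locally uniformly bounded on $\mathbb C^d$. By Montel's theorem, a subsequence converges locally uniformly to an entire $\psi$ with $\psi(0)=1$. Its real zero set is null, so for some $\delta>0$ the set $\{|\psi|\le\delta\}\cap B(0,2R)$ has measure at most $\kappa/2$. Along the subsequence, $\liminf\int_{Y_n'}\psi_n^2\ge\delta^2\kappa/2$. This contradiction proves (17).

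Apply (17) to $f_1(x+\cdot)$ and integrate over $x\in X$. With the bound on $f_2$, this gives
$$\int_Xf^2\le\tfrac14\|f\|^2+C_1\Big(\int_Yf^2+S_2\Big).$$
We also have
$$N_X\le S_1+\frac1\lambda\int_Xf^2,\qquad \frac1\lambda\int_Yf^2\le\frac{S_1}\kappa,\qquad \frac1\lambda\le m .$$
Therefore, for some $C_2\ge1$ depending only on $\phi$,
$$N_X\le N/4+C_2(S_1+S_2).\tag{18}$$

**Step 3.** Put $t=1/(2C_2)$. Since $\mathcal H\ge t\mathcal H$, equations (1), (15), (16) and (18) give
$$\mathbb E(LF)^2\ge\mathbb E\big[S_1+S_2-\varepsilon N+t(N-2N_X)\big]\ge(t/2-\varepsilon)\,\mathcal E(F).$$
Take $\varepsilon=t/4$ and apply Lemma 4. ∎

## 7. Proof of Corollary 3

We use the following result of [KVZ, §7]. Suppose that the gap on $\Lambda$ is at least $1/2$ at all constant activities up to $\lambda$, and that $1\le k\le\mathbb E|\eta|$ at activity $\lambda$. Then $\mu(\,\cdot\mid|\eta|=k)$ can be sampled within distance $\delta$ in expected time polynomial in $\lambda|\Lambda|$ and $\log(1/\delta)$.

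Choose $a\in(1,3/2)$ and $\varepsilon\in(0,1/3)$ with $\frac12(1-3\varepsilon)\log a>\kappa$. Take $A=\lambda C_\phi=a^\nu$, so that $\lambda<1$. Theorem 1 supplies the gap. It remains to show that
$$K:=C_\phi\,\mathbb E|\eta|/|\Lambda|>K_0:=(1-3\varepsilon)\log A .$$
We adapt the local argument of Jenssen, Joos and Perkins [JJP]; see also [GKLP].

Suppose that $K\le K_0$. Choose $x$ uniformly in $\Lambda$, and let $B(x)$ be its exclusion ball. Let $T$ be the part of $B(x)\cap\Lambda$ not excluded by the particles outside $B(x)$. Given $x$ and those particles, $\eta\cap B(x)$ is the hard-sphere model on $T$. Let $n(T)$ be its mean size. Fubini and GNZ give
$$\mathbb E\,n(T)\le K,\qquad K=A\,\mathbb P(\eta\cap B(x)=\emptyset)\ge A\,\mathbb Ee^{-\lambda|T|}.$$
By Markov's inequality, $n(T)\le(1+\varepsilon)K_0$ with probability at least $\varepsilon/2$.

Put $M=(1+2\varepsilon)K_0$. If $\lambda|T|\ge M$, lower the activity on $T$ to $M/|T|$. The mean size is increasing in the activity, since its derivative in $\log\lambda$ is a variance. So GNZ, a union bound and (2) give, for large $d$,
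$$n(T)\ge M-\sigma M^{3/2}>(1+\varepsilon)K_0 .$$
Hence $\lambda|T|<M$ with probability at least $\varepsilon/2$. It follows that
$$K\ge\tfrac\varepsilon2Ae^{-M}\ge\tfrac\varepsilon2A^{\varepsilon}.$$
This exceeds $K_0$ for large $d$, a contradiction. ∎
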